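\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\title{A Short Classification of Period 1 Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Alman, Cuenca and Huang, of the polynomials that generate period 1 Laurent phenomenon seeds of rank $n=3$. One comparison of leading coefficients shows that such a polynomial either has total degree at most $2$ or is constant on both coordinate axes. In each case the answer is then found by equating coefficients. The proof also supplies some polynomials missing from the original list. We include short proofs of the companion classifications for $n=2$ and for mutual double quivers.
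\end{abstract}

\maketitle

\section{Introduction}

Our aim is to simplify the classification of the recurrences
\begin{equation}\label{recurr}
x_kx_{k+n}=P(x_{k+1},\ldots,x_{k+n-1}),\qquad k=0,1,2,\ldots
\end{equation}
that come from period 1 seeds. Familiar examples with $n=3$ are $P=x_1x_2+1$ and $P=x_1^2+x_2^2$. In both, every $x_k$ is a Laurent polynomial in the initial terms.

Fomin and Zelevinsky \cite{fz} proved this Laurent property for many recurrences by checking that a certain cycle of substitutions takes $P$ back to itself. Fordy and Marsh \cite{fm} determined the quivers that are rotated by one mutation, which give binomial examples. Lam and Pylyavskyy \cite{lp} extended mutation from binomials to irreducible polynomials, in their Laurent phenomenon (LP) algebras.

Alman, Cuenca and Huang \cite{ach} classified period 1 LP seeds for $n=2$, for $n=3$, and for binomial seeds given by mutual double quivers. The case $n=3$ is by far the most involved, and we know of no proof other than theirs. They derive a degree inequality that leaves five cases, according to the degrees of $P(x,0)$ and $P(0,y)$. Two of these turn out to be empty, and the inequality does not bound $P$ when both degrees are $1$. Further degree estimates and subcases, depending on the constant term of $P$ and on the factors removed in a mutation, complete their argument.

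We keep their idea of sorting $P$ by its restrictions to the axes, and we use their observation that a seed can be computed from either end \cite[\S 2.3]{ach}. This gives two formulas for the middle exchange polynomial. The new step, Lemma \ref{key}, is to compare the leading coefficients of these formulas. It shows at once that the two restrictions have equal degree, and that $P$ is at most quadratic if this degree is positive. No result of \cite{ach} is used. The list that comes out is slightly larger than the original one; see Remark \ref{compare}. All references to \cite{ach} are to the arXiv version.

Section 2 recalls the definitions and Section 3 states the three classifications. Section 4 treats double quivers. Section 5, which is independent of Section 4, treats $n=2$ and $n=3$.

\section{Laurent Phenomenon Algebras}

\subsection{Seeds and Mutations}
We follow \cite[\S 2]{lp}, with coefficient ring $\Z$. Call a polynomial \emph{admissible} if it is irreducible over $\Z$ and divisible by no variable. A \emph{seed} attaches to independent variables $x_0,\ldots,x_{n-1}$ admissible polynomials $P_0,\ldots,P_{n-1}\in\Z[x_0,\ldots,x_{n-1}]$, where $P_i$ does not involve $x_i$.

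We only mutate at $x_0$. Put $\widehat P_0=P_0/\prod_{j>0}x_j^{k_j}$, where $P_j^{k_j}$ is the largest power of $P_j$ dividing the Laurent polynomial $P_0|_{x_j\leftarrow P_j/x}$. Thus
\begin{equation}\label{hat}
k_j>0\quad\Longleftrightarrow\quad P_j \text{ divides } P_0|_{x_j=0}.
\end{equation}
In particular, $k_j=0$ if $P_j$ involves $x_0$. \emph{Mutation} replaces $x_0$ by $x_n=\widehat P_0/x_0$, to which it attaches $P_n'=P_0$. For $0<j<n$, it replaces $P_j$ by $P_j'=\pm P_j$ if $P_j$ does not involve $x_0$. Otherwise $P_j'$ is found as follows:
\begin{enumerate}
\item substitute $(\widehat P_0|_{x_j=0})/x_n$ for $x_0$ in $P_j$;
\item remove all factors shared with $\widehat P_0|_{x_j=0}$;
\item multiply by a Laurent monomial, with coefficient $\pm1$, so as to obtain a polynomial divisible by no variable.
\end{enumerate}
As in \cite{lp}, these $P_j'$ are defined only up to sign. The one fact we need about mutation is that each $P_j'$ is again admissible \cite[\S 2.2]{lp}.

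\subsection{Period 1 Seeds}
\begin{df}[\cite{ach}]
A seed has \emph{period 1} if, for some choice of the signs, increasing the index of every variable by $1$ turns $P_i$ into $P_{i+1}'$ for all $0\le i<n$. We then call $P=P_0$ a \emph{period 1 polynomial}.
\end{df}

Throughout, $P$ is nonconstant. If the seed has period 1 and $\widehat P_0=P_0$, then successive mutations produce the sequence \eqref{recurr}, whose terms are therefore Laurent polynomials by \cite[Theorem 5.1]{lp}. We do not assume $\widehat P_0=P_0$; for $n=2,3$ we will see that it is automatic.

\section{Statements of results}

Write $x,y$ for $x_1,x_2$. Let $P=\sum p_{ij}x^iy^j$ have degree $m$ in $x$, degree $\ell$ in $y$, and constant term $c$. We call $P$ \emph{reciprocal} if $c\neq0$, the coefficient $\varepsilon=p_{m\ell}$ is $\pm1$, and
\begin{equation}\label{recip}
c^{m+\ell-2}=1,\qquad p_{m-i,\ell-j}=\varepsilon\, c^{i+j-1}p_{ij}\quad (0\le i\le m,\ 0\le j\le \ell).
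\end{equation}
Polynomials in $x$ alone are included, with $\ell=0$. Here is the main theorem.

\begin{thm}\label{n3thm}
For $n=3$, a nonconstant admissible polynomial $P(x,y)$ has period 1 if and only if it appears in the following table, where $a,b,c\in\Z$. Its seed is $\big(P(x_1,x_2),\,Q(x_0,x_2),\,P(x_0,x_1)\big)$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 & P(x,y) & Q(x,z)\\ \hline
(1) & xy+a(x+y)+c,\quad a\neq0 & x+z+a\\
(2) & xy+a(x-y),\quad a\neq 0 & x-z+a\\
(3) & a(x-y)-1,\quad a=\pm1 & axz-x+z+a\\
(4) & x^2+y^2+axy+b(x+y)+c & P(x,z)\\
(5) & -x^2-y^2+axy+c & x^2+z^2+axz-c\\
(6) & \text{reciprocal, with } P(x,0)=P(0,y)=c & c^{-1}z^mP(c/z,x)
\end{array}
\]
\end{thm}

Explicitly, the polynomials in (6) are $\pm xy+c$ and
\[
c+\varepsilon x^my^\ell+\sum_{0<i<m,\ 0<j<\ell}p_{ij}x^iy^j,\qquad p_{m-i,\ell-j}=\varepsilon c^{i+j-1}p_{ij},
\]
where $m,\ell\geq1$, $c=\pm1$, $\varepsilon=\pm1$, and $m+\ell$ is even if $c=-1$.

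\begin{rem}\label{compare}
This is \cite[Theorem 3.3]{ach}, with a correction. Rows (1)--(5) correspond to items (1)--(7) there, and row (6) contains items (8)--(10). Items (9) and (10) omit two kinds of polynomials. First, their notation forces the central coefficient to be even, which excludes $1+xy+x^2y^2$ (with $Q=x^2+xz+z^2$). Second, they allow only one of the two signs $\varepsilon$, which excludes $1-xy^2$ (with $Q=z-x^2$). The latter example uses the choice of sign in mutation in the same way as $1-xy$, which is on the original list.
\end{rem}

\begin{thm}\label{n2thm}
For $n=2$, a nonconstant admissible polynomial $P(x)$ has period 1 if and only if it is reciprocal.
\end{thm}

The monic case $\varepsilon=1$ is \cite[Theorem 3.1]{ach}, where the condition in item (2) should read $x^mP(-1/x)=-P(x)$.

For the last statement we use the matrix description of double quivers from \cite[\S 4]{ach}. A \emph{double quiver} is an integer matrix $(b_{ij})_{0\le i,j<n}$ with zero diagonal. Its polynomial at the vertex $i$ is $\prod_jx_j^{b_{ij}^+}+\prod_jx_j^{b_{ij}^-}$, where $b^\pm=\max(\pm b,0)$. It is \emph{mutual} if, for each $i$, the entries $b_{i0}$ and $b_{0i}$ have opposite signs or both vanish. In that case, mutation at $0$ negates row $0$ and column $0$, and adds
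\[
h_{ij}=b_{i0}^+b_{0j}^+-b_{i0}^-b_{0j}^-
\]
to $b_{ij}$ for $i,j>0$. The double quiver has \emph{period 1} if the resulting matrix is $(b_{i-1,j-1})$, with indices taken modulo $n$.

\begin{thm}\label{binomialthm}
A mutual double quiver has period 1 if and only if
\begin{enumerate}
\item $b_{n-k,0}=-b_{0k}$ for $0<k<n$, and
\item $b_{ij}=b_{i-1,j-1}-h_{ij}$ for $0<i,j<n$.
\end{enumerate}
Consequently, a sum of two coprime monomials in $x_1,\ldots,x_{n-1}$ is the polynomial at $0$ of such a double quiver if and only if the set of variables of each monomial is invariant under $x_k\leftrightarrow x_{n-k}$.
\end{thm}

This is \cite[Theorem 4.10]{ach}, the form in which the binomial classification \cite[Theorem 3.5]{ach} is proved there.

\section{Polynomials arising from double quivers}

We prove Theorem \ref{binomialthm} by condensing the induction of \cite[\S 4.3]{ach} into one polynomial identity. Generating polynomials of the same kind were used by Mizuno \cite[\S 4.1]{mi} to reprove the theorem of Fordy and Marsh.

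Write $a_k=b_{0k}$ and $c_k=b_{k0}$. Period 1 means condition (2) together with $b_{k-1,n-1}=-c_k$ and $b_{n-1,k-1}=-a_k$ for $0<k<n$. Assume (2). Summing it along each diagonal turns these boundary conditions into
\begin{equation}\label{diag}
\sum_{j-i=k}h_{ij}=a_k+c_{n-k}=\sum_{j-i=k-n}h_{ij}\qquad(0<k<n).
\end{equation}
Put $f_\pm=\sum_{0<k<n} a_k^\pm t^k$, $g_\pm=\sum_{0<k<n} c_{n-k}^\pm t^k$ and $N=1+t^n$. We have $\sum h_{ij}t^{n-i+j}=f_+g_+-f_-g_-$, and $h_{ii}=0$ by mutuality. So \eqref{diag} says that $f_+g_+-f_-g_-=N(f_+-f_-+g_+-g_-)$, or equivalently
\begin{equation}\label{factor}
(N-f_+)(g_+-f_-)=(N-f_-)(g_--f_+).
\end{equation}
If (1) holds, both sides are zero. If not, take the least $k$ with $c_{n-k}\neq-a_k$. Then $t^k$ divides $g_+-f_-$ and $g_--f_+$. The coefficients of $t^k$ on the two sides of \eqref{factor} are therefore $c_{n-k}^+-a_k^-$ and $c_{n-k}^--a_k^+$, which differ by $c_{n-k}+a_k\neq0$. This proves the first assertion.

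Given row $0$, the column defined by (1) satisfies the mutuality condition exactly when $\operatorname{sgn}a_k=\operatorname{sgn}a_{n-k}$ for all $k$. In that case (2) fills in the rest of the matrix, with zero diagonal because $h_{ii}=0$. This proves the second assertion. \qed

\section{Classification of period 1 Seeds for Small $n$}

We write $\propto$ for equality up to a nonzero constant factor.

\subsection{Proof of Theorem \ref{n2thm}}
The following computation will serve for $n=3$ as well.

\begin{lem}\label{reciplem}
A nonconstant admissible $P(x,y)$ with constant term $c\neq0$ satisfies $x^my^\ell P(c/x,c/y)\propto P(x,y)$ if and only if it is reciprocal.
\end{lem}

\begin{proof}
Proportionality with factor $\lambda$ means that $c^{i+j}p_{ij}=\lambda p_{m-i,\ell-j}$ for all $i,j$. This holds for reciprocal $P$, with $\lambda=c/\varepsilon$. Conversely, suppose it holds, and put $\varepsilon=p_{m\ell}$. Taking $(i,j)=(0,0)$ gives $\lambda\varepsilon=c$, hence the second relation in \eqref{recip}. Taking $(i,j)=(m,\ell)$ then gives $\varepsilon^2c^{m+\ell-2}=1$, and it remains to see that $\varepsilon=\pm1$. If $m+\ell\ge2$, both factors are integers and this is clear. If $m+\ell=1$, then $c=\varepsilon^2$, so $\varepsilon$ divides the irreducible polynomial $P$.
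\end{proof}

For $n=2$ the seed must be $(P(x_1),P(x_0))$. Since $P_1$ involves $x_0$, we have $\widehat P_0=P_0$, and $P_1'$ is an admissible polynomial proportional to $x_2^mP(c/x_2)$. It equals $\pm P(x_2)$ exactly when $x^mP(c/x)\propto P(x)$. Now apply Lemma \ref{reciplem} with $\ell=0$. \qed

\subsection{Proof of Theorem \ref{n3thm}}

\subsubsection{The Middle Polynomial}
Let $P$ be nonconstant and admissible. The polynomials $A(t)=P(t,0)$ and $B(t)=P(0,t)$ are nonzero. Define
\begin{align*}
F(x,z)&=z^mP\big(A(x)/z,\,x\big)=\sum p_{ij}\,A(x)^i\,x^j\,z^{m-i},\\
G(x,z)&=x^\ell P\big(z,\,B(z)/x\big)=\sum p_{ij}\,B(z)^j\,z^i\,x^{\ell-j}.
\end{align*}
As a polynomial in $z$, $F$ has leading term $B(x)z^m$ and nonzero constant term. As a polynomial in $x$, $G$ has leading term $A(z)x^\ell$ and nonzero constant term.

\begin{prop}\label{criterion}
If $P$ has period 1, then there are an admissible $Q(x,z)$ and nonzero rational functions $d,e\in\Q(t)$ such that
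\begin{equation}\label{main}
F=d(x)\,Q,\qquad G=e(z)\,Q.
\end{equation}
Conversely, suppose that $m,\ell\geq1$ and that \eqref{main} holds for some $Q\in\Z[x,z]$ that is primitive as a polynomial in $z$ over $\Z[x]$. Then $P$ has period 1, with $P_1=Q(x_0,x_2)$.
\end{prop}

\begin{proof}
A period 1 seed is a seed of the form $(P(x_1,x_2),Q(x_0,x_2),P(x_0,x_1))$ for which
\begin{equation}\label{period}
P_2'=\pm Q(x_1,x_3),\qquad P_1'=\pm P(x_2,x_3).
\end{equation}
We first use \eqref{hat} to check that such a seed has $\widehat P_0=P_0$. If $P(x_0,x_1)$ divides $A(x_1)$, then $m=0$, so $A$ is constant. If $Q(x_0,x_2)$ divides $B(x_2)$, then it does not involve $x_0$, so it equals $\pm P_1'=\pm P(x_2,x_3)$; hence $\ell=0$ and $B$ is constant. Either way a nonconstant polynomial would divide a nonzero constant.

Now take any seed of the above form with $\widehat P_0=P_0$. By the definition of mutation, $P_2'$ is $F(x_1,x_3)$ times an element of $\Q(x_1)$ and a power of $x_3$. Likewise, $P_1'$ is $Q(B(x_2)/x_3,x_2)$ times an element of $\Q(x_2)$ and a power of $x_3$. In the first equation of \eqref{period} put $(x_1,x_3)=(x,z)$, and in the second make the invertible change of variables $(x_2,x_3)=(z,B(z)/x)$. We get \eqref{main} up to a power of $z$ and a power of $x$, respectively. These powers are trivial, because $z$ divides neither $F$ nor $Q$, and $x$ divides neither $G$ nor $Q$.

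For the converse, $P(z,x)$ is irreducible in $\Q(x)[z^{\pm1}]$, and $z\mapsto A(x)/z$ is an automorphism of this ring. So $F$ and $Q$ are irreducible in it. Being primitive and not divisible by $z$, $Q$ is admissible by Gauss's lemma. We thus have a seed. Its polynomials $P_1$ and $P_2$ have degrees $\ell,m\ge1$ in $x_0$, so $\widehat P_0=P_0$. Reversing the changes of variables above gives the two equations \eqref{period} up to factors in $\Q(x_1)$ and $\Q(x_2)$, respectively. Both sides of each equation are admissible and involve $x_3$, so the factors are $\pm1$.
\end{proof}

The equations \eqref{main} are symmetric: replacing $P(x,y)$ by $P(y,x)$ and $Q(x,z)$ by $Q(z,x)$ preserves them, and interchanges $A$ with $B$, $m$ with $\ell$, and $d$ with $e$.

\subsubsection{Bounding Degrees}
Assume that \eqref{main} holds with $Q$ admissible. Let $\alpha=\deg A$ and $\beta=\deg B$, and put
\[
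U=\max(\alpha i+j),\qquad V=\max(i+\beta j),
\]
where the maxima are over the monomials $x^iy^j$ of $P$. The monomial $x^\alpha$ shows that $U\ge\alpha^2$.

\begin{lem}\label{key}
We have $\alpha=\beta$. If $\alpha>0$, then $P$ has total degree at most $2$.
\end{lem}

\begin{proof}
The summands of $F$ have distinct leading monomials $x^{\alpha i+j}z^{m-i}$. Hence $\deg_xF=U$, and the coefficient $L(z)$ of $x^U$ in $F$ contains $z^{m-i}$ whenever $x^iy^j$ attains $U$. Similarly $\deg_zG=V$. In the identity $e(z)F=d(x)G$, compare the degrees in $z$, and then the leading coefficients in $x$:
\begin{equation}\label{lead}
\deg e=V-m,\qquad e(z)L(z)\propto A(z).
\end{equation}
(The degree of a rational function is that of its numerator minus that of its denominator.) So $\deg L=\alpha+m-V$.

Let $x^iy^j$ be any monomial of $P$ attaining $U$, and $x^{i'}y^{j'}$ any monomial attaining $V$. The inequality $m-i\le\deg L$ and its symmetric counterpart say that
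\begin{equation}\label{bound}
V\le\alpha+i,\qquad U\le\beta+j'.
\end{equation}
Since $i+\beta j\le V$ and $\alpha i'+j'\le U$, it follows that
\begin{equation}\label{bound2}
\beta j\le\alpha,\qquad \alpha i'\le\beta.
\end{equation}

Suppose $\alpha>\beta$. Then $i'=0$ by \eqref{bound2}, so $j'\le\beta$, and \eqref{bound} gives $(\beta+1)^2\le\alpha^2\le U\le2\beta$, which is absurd. By symmetry, $\alpha=\beta$.

If $\alpha=1$, we may take both monomials to be the same monomial of top total degree. By \eqref{bound2}, both of its exponents are at most $1$.

If $\alpha\ge2$, we may assume $V\le U$ by symmetry. Then $j'\le V/\alpha\le U/2$, so \eqref{bound} gives $\alpha^2\le U\le2\alpha$. Hence $\alpha=2$ and $V\le U=4$, and the total degree of $P$ is at most $(U+V)/3<3$.
\end{proof}

If $m$ or $\ell$ were $0$, the lemma would give $\alpha=\beta=0$, and $P$ would be constant. So $m,\ell\ge1$, and the irreducible polynomial $Q$ involves both variables. By Gauss's lemma, $d$ and $e$ are polynomials. Now \eqref{lead} and its symmetric counterpart give
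\begin{equation}\label{de}
d\mid B,\qquad e\mid A,\qquad \deg d=U-\ell,\qquad \deg e=V-m.
\end{equation}
Here and below, divisibility of polynomials is over $\Q$.

\subsubsection{Analysis of Cases}
By Lemma \ref{key}, $\alpha$ is $0$, $1$ or $2$. In each case we find the possible $P$, and check \eqref{main} for each of them with a primitive $Q$. By Proposition \ref{criterion}, this proves both directions of the theorem.

\textbf{Case 1: $\alpha=0$.}
Here $A=B=c\ne0$. By \eqref{de}, $d$ and $e$ are constants, so $F\propto G$. Since
\[
F(y,c/x)=c^mx^{-m}P(x,y),\qquad G(y,c/x)=y^\ell P(c/x,c/y),
\]
Lemma \ref{reciplem} shows that $F\propto G$ exactly when $P$ is reciprocal. For such $P$, the polynomial $Q=F/c$ has integer coefficients, is monic in $z$, and satisfies \eqref{main}. This is row (6).

\textbf{Case 2: $\alpha=1$.}
Here $P=rxy+px+qy+c$ with $pq\neq0$, and
\[
F=B(x)z+(rx+p)A(x),\qquad G=A(z)x+(rz+q)B(z).
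\]

Suppose $r\neq0$. Then $U=V=2$, so $d\propto B$ and $e\propto A$ by \eqref{de}. Thus $B(x)$ divides $(rx+p)A(x)$. It does not divide $rx+p$, since $P=(ry+p)x+B(y)$ is irreducible. Hence $qA=pB$, and
\[
\frac{qF}{B(x)}=prx+qz+p^2,\qquad \frac{pG}{A(z)}=px+qrz+q^2.
\]
Both are proportional to $Q$, so the second is $r$ times the first. This gives $r^2=1$ and $q^2=rp^2$, that is, $r=1$ and $q=\pm p$. If $q=p$, we have row (1). If $q=-p$, then $qA=pB$ forces $c=0$, and we have row (2). Conversely, for these rows both displayed polynomials equal $p(x\pm z+p)$, so \eqref{main} holds with $Q=x\pm z+p$.

Suppose $r=0$. Then $U=V=1$, so $d$ and $e$ are constants, and the coefficients of $xz$ show that $pF=qG$. The coefficients of $x$ and $z$ give $p^3=qc$ and $pc=q^3$. Hence $p^4=q^4$, so $q=\pm p$ and $c=pq$. All coefficients of $P$ are then multiples of $p$, so $p=\pm1$. If $q=p$, then $Q\propto F=(px+1)(z+p)$ is reducible, a contradiction. If $q=-p$, we have row (3). Conversely, for this row $-F=G=(px+1)z-(x-p)$, which is primitive and serves as $Q$.

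\textbf{Case 3: $\alpha=2$.}
Here $P=ux^2+vy^2+rxy+px+qy+c$ with $uv\neq0$, and
\begin{align*}
F&=B(x)z^2+(rx+p)A(x)z+uA(x)^2,\\
G&=A(z)x^2+(rz+q)B(z)x+vB(z)^2.
\end{align*}
As $U=V=4$, \eqref{de} gives $d\propto B$ and $e\propto A$. So $B\mid A^2$ and $A\mid B^2$. The quadratics $A$ and $B$ thus have the same set of complex roots, and $A=\kappa B$ for a constant $\kappa$. In other words, $u=\kappa v$, $p=\kappa q$ and $c=\kappa c$. The polynomials
\begin{align*}
F/B(x)&=z^2+\kappa(rx+p)z+\kappa uA(x),\\
\kappa G/A(z)&=\kappa x^2+(rz+q)x+vB(z)
\end{align*}
are both proportional to $Q$. By the coefficients of $x^2$, the first is $u^2$ times the second. The coefficients of $z^2$ then give $u^2v^2=1$. So $u,v,\kappa\in\{1,-1\}$, and the two polynomials are equal. Since $\kappa p=q$, the coefficients of $xz$, $x$ and $z$ give
\[
\kappa r=r,\qquad uq=q,\qquad q=vq.
\]
If $\kappa=-1$, then $u=-v$ and $r=c=q=p=0$, so $P=\pm(x^2-y^2)$ is reducible. Therefore $\kappa=1$, $u=v$ and $p=q$. Either $u=1$, which is row (4), or $u=-1$ and $p=q=0$, which is row (5). Conversely, for these rows
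\[
F/B(x)=G/A(z)=x^2+z^2+rxz+p(x+z)+uc,
\]
which is monic in $z$ and serves as $Q$. This completes the proof of Theorem \ref{n3thm}. \qed

\end{document}
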